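\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\LRic}{\mathfrak{Ric}}
\renewcommand{\bar}{\overline}

\begin{document}

\title[Levi-Civita Ricci-flat surfaces]{A short proof of the classification of Levi-Civita Ricci-flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of He, Liu and Yang that a compact complex surface with a Levi-Civita Ricci-flat metric is a K\"ahler Calabi-Yau surface or a Hopf surface. Besides the classification of surfaces, which the original proof also uses, it needs only two applications of Stokes' theorem. We also construct such a metric on every Hopf surface.
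\end{abstract}

\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

The Ricci-flat equation of K\"ahler geometry has several extensions to Hermitian manifolds, depending on the connection one chooses. On a Hermitian manifold $(X,\omega)$, two natural choices are:
\begin{enumerate}
\item[(A)] the Chern connection, with Ricci form $\Ric(\omega)$;
\item[(B)] the connection $\nabla^{\mathrm{LC}}$ induced on $T^{1,0}X$ by the Riemannian Levi-Civita connection, with Ricci $(1,1)$-form $\LRic(\omega)$.
\end{enumerate}
The metric is called \emph{Levi-Civita Ricci-flat} if $\LRic(\omega)=0$.

Liu and Yang constructed such metrics on the standard Hopf manifolds in \cite{LY14}, and studied them on minimal surfaces in \cite{LY17}. Further examples were given by Correa \cite{Co} and by Broder and Stanfield \cite{BS}. The following classification is due to He, Liu and Yang \cite[Theorem~1.2]{HLY}.

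\begin{theorem}\label{main}
If a compact complex surface $X$ carries a Hermitian metric $\omega$ with $\LRic(\omega)=0$, then $X$ is minimal, and it is
\begin{enumerate}
\item an Enriques surface;
\item a bi-elliptic surface;
\item a K$3$ surface;
\item a $2$-torus; or
\item a Hopf surface.
\end{enumerate}
\end{theorem}

We deduce Theorem \ref{main} from two properties of $\omega$, each obtained by one integration.
\begin{enumerate}
\item[(I)] \emph{The connection induced by $\nabla^{\mathrm{LC}}$ on $K_X$ is flat} (Theorem \ref{flat}). Hence $c_1(X)=0$ in $H^2(X,\R)$, and $X$ is minimal.
\item[(II)] \emph{If $\nu$ is a volume form whose local densities have plurisubharmonic logarithms, then $(\nu/\omega^2)\,\omega$ is a K\"ahler metric} (Theorem \ref{kahler}). We may allow $\nu$ to have zeros; it then turns out to have none.
\end{enumerate}
A nonzero pluricanonical section gives such a $\nu$, and every Inoue surface has one. Thus (II) excludes at once the Inoue surfaces and all non-K\"ahler surfaces of nonnegative Kodaira dimension.

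\begin{remark}
The proofs in \cite{LY17,HLY} pass to the Gauduchon metric conformal to $\omega$, which is found by solving an elliptic equation \cite{Ga}. They then use two results of \cite{Yang17} relating total scalar curvature to Kodaira dimension, the $\p\bp$-lemma for rational and ruled surfaces, and a separate argument for Inoue surfaces which quotes \cite{STW}. Minimality is proved in \cite{HLY} case by case. None of these steps is needed here. The main change is that the conformal factor in (II) is explicit, so that no equation has to be solved.

What we keep from \cite{HLY} is the background on surfaces, namely the Enriques-Kodaira classification and the list of class $\mathrm{VII}_0$ surfaces with $b_2=0$. These results, which do not involve $\LRic$, are stated in Section \ref{surfaces}. Everything about $\LRic$ is proved below from its definition.
\end{remark}

\begin{remark}
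Both properties have relatives for the Bismut connection. Ye \cite[Section~6]{Ye} uses the closedness of the Bismut Ricci form to control its $(2,0)$-part on surfaces. Fino and Grantcharov \cite[Theorem~4.1]{FG} show that a compact manifold with zero Bismut Ricci form and a holomorphic volume form is conformally balanced. The volume forms we use on Inoue surfaces are those of Teleman \cite[Remark~4.2]{Te06}; they also serve to exclude these surfaces in \cite{AD08,HLY}.
\end{remark}

Our formulas also shorten the construction of examples. Let $W=\C^2\setminus\{0\}$. A \emph{Hopf surface} is a compact surface with universal cover $W$. For $|a|\geq|b|>1$, let $H_{a,b}$ be the quotient of $W$ by $(z,w)\mapsto(az,bw)$. Put $\alpha=2\log|a|/\log|ab|$ and $\beta=2-\alpha$, and define smooth positive functions $\Phi$ and $\Delta$ on $W$ by
\begin{equation}\label{Phi}
|z|^2\Phi^{-\alpha}+|w|^2\Phi^{-\beta}=1,\qquad
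\Delta=\alpha|z|^2\Phi^{-\alpha}+\beta|w|^2\Phi^{-\beta}.
\end{equation}

\begin{theorem}\label{hopf}
\begin{enumerate}
\item The form
\begin{equation}\label{explicit}
\Delta^3\left(\frac{\sq\p\bp\Phi}{\Phi}-\frac12\sq\p\bp\log\Phi\right)
\end{equation}
is a Levi-Civita Ricci-flat metric on $H_{a,b}$.
\item Every Hopf surface carries a Levi-Civita Ricci-flat metric.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) is \cite[Theorem~1.6]{HLY}, and part (2) was conjectured in \cite{LY17,HLY}. Together with Yau's theorem \cite{Yau}, part (2) gives the converse of Theorem \ref{main}. The proof of Theorem \ref{main} does not use Theorem \ref{hopf}.
\end{remark}

\section{Preliminaries}

\subsection{The two Ricci forms}
Let $\omega=\sq h_{i\bar j}\,dz^i\wedge d\bar z^j$ be a Hermitian metric. Its Chern Ricci form is $\Ric(\omega)=-\sq\p\bp\log\det h$, which represents $2\pi c_1(X)$. The connection $\nabla^{\mathrm{LC}}$ is the complexified Levi-Civita connection followed by the projection to $T^{1,0}X$. Its Christoffel symbols are therefore
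\begin{equation}\label{Gamma}
\Gamma_{ik}^p=\frac12h^{p\bar\ell}\left(\p_ih_{k\bar\ell}+\p_kh_{i\bar\ell}\right),\qquad
\Gamma_{\bar jk}^p=\frac12h^{p\bar\ell}\left(\p_{\bar j}h_{k\bar\ell}-\p_{\bar\ell}h_{k\bar j}\right).
\end{equation}
The induced connection on $K_X^{-1}$ has the local connection form
$$A=\Gamma_{ik}^k\,dz^i+\Gamma_{\bar jk}^k\,d\bar z^j$$
and curvature $dA$. By definition, $\LRic(\omega)$ is the $(1,1)$-part of $\sq\,dA$.

\subsection{Compact complex surfaces}\label{surfaces}
Compact surfaces are assumed connected, and $\kappa$ denotes the Kodaira dimension. We use the following standard results.
\begin{enumerate}
\item[(S1)] A minimal K\"ahler surface with $\kappa=-\infty$ is $\mathbb P^2$ or ruled. A minimal K\"ahler surface with $\kappa=0$ is of one of the types (1)--(4) in Theorem \ref{main}. A minimal non-K\"ahler surface with $\kappa=-\infty$ has $b_1=h^{0,1}=1$, and is said to be of class $\mathrm{VII}_0$. See \cite[Theorems~VI.1.1 and IV.2.7]{BHPV}.

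\item[(S2)] A surface of class $\mathrm{VII}_0$ with $b_2=0$ is a Hopf surface or an Inoue surface \cite{Bo,LYZ,Te94}.
\end{enumerate}
By construction \cite{In}, an Inoue surface is a quotient of $\{(w,z)\in\C^2:\mathrm{Im}\,w>0\}$ by a group of affine maps. Each of these maps multiplies $\mathrm{Im}\,w$ by some constant $r>0$, and its Jacobian $J$ satisfies $|J|^2=r^k$. Here $k=1$ for the type $S_M$, and $k=2$ for the types $S^\pm$. Hence the volume form
\begin{equation}\label{inoue}
(\mathrm{Im}\,w)^{-k}\,dw\wedge dz\wedge d\bar w\wedge d\bar z
\end{equation}
descends to the surface.

\section{Geometry of the torsion form}

On a Hermitian surface, wedging with $\omega$ is an isomorphism from $(1,0)$-forms to $(2,1)$-forms. So there is a unique $(1,0)$-form $\eta$, the \emph{torsion form}, with
$$\p\omega=\eta\wedge\omega.$$
Formulas \eqref{ric} and \eqref{conf} below are known (\cite{LY14,HLY}); we include their proofs.

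\begin{lemma}
On any Hermitian surface,
\begin{align}
A&=\p\log\det h+\tfrac12(\bar\eta-\eta),\label{A}\\
\LRic(\omega)&=\Ric(\omega)+\tfrac{\sq}{2}\left(\p\bar\eta-\bp\eta\right),\label{ric}\\
\sq\p\bp\omega&=\left(\LRic(\omega)-\Ric(\omega)+\sq\,\eta\wedge\bar\eta\right)\wedge\omega.\label{ddbar}
\end{align}
\end{lemma}

\begin{proof}
In coordinates, $\p_ih_{k\bar\ell}-\p_kh_{i\bar\ell}=\eta_ih_{k\bar\ell}-\eta_kh_{i\bar\ell}$. Contracting gives $\eta_i=h^{k\bar\ell}(\p_ih_{k\bar\ell}-\p_kh_{i\bar\ell})$. By \eqref{Gamma},
$$\Gamma_{ik}^k=\p_i\log\det h-\tfrac12\eta_i,\qquad \Gamma_{\bar jk}^k=\tfrac12\bar{\eta_j}.$$
This is \eqref{A}, and \eqref{ric} follows by differentiating. Finally,
$$\sq\p\bp\omega=\sq\,\p(\bar\eta\wedge\omega)=\left(\sq\,\p\bar\eta+\sq\,\eta\wedge\bar\eta\right)\wedge\omega.$$
Taking real parts and using \eqref{ric}, we obtain \eqref{ddbar}.
\end{proof}

\begin{corollary}
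For a smooth function $u>0$, the metric $u\omega$ has torsion form $\xi=\eta+\p\log u$, and
\begin{equation}\label{conf}
\LRic(u\omega)=\LRic(\omega)-\sq\p\bp\log u.
\end{equation}
If $\LRic(\omega)=0$, then
\begin{equation}\label{key}
\sq\p\bp(u\omega)=\left(\sq\p\bp\log(u\det h)+\sq\,\xi\wedge\bar\xi\right)\wedge u\omega.
\end{equation}
\end{corollary}

\begin{proof}
The formula for $\xi$ is the Leibniz rule. Since $\Ric(u\omega)=-\sq\p\bp\log(u^2\det h)$, formulas \eqref{ric} and \eqref{ddbar} for $u\omega$ become \eqref{conf} and \eqref{key}.
\end{proof}

\section{Compact surfaces with Levi-Civita Ricci-flat metrics}

In this section, $(X,\omega)$ is a compact Hermitian surface with $\LRic(\omega)=0$.

\begin{theorem}\label{flat}
The connection induced by $\nabla^{\mathrm{LC}}$ on $K_X$ is flat. In particular, $c_1(X)=0$ in $H^2(X,\R)$.
\end{theorem}

\begin{proof}
Applying $\p$ to \eqref{ric} gives $\p\bp\eta=0$, so the $(2,0)$-form $\tau=\p\eta$ is closed. By type and Stokes' theorem,
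$$\int_X\tau\wedge\bar\tau=\int_Xd\eta\wedge\bar\tau=0.$$
The integrand on the left is positive wherever $\tau\neq0$, so $\tau=0$. By \eqref{A},
$$\sq\,dA=\LRic(\omega)+\tfrac{\sq}{2}(\bar\tau-\tau)=0.$$
\end{proof}

Fix a smooth convex function $\chi:\R\to\R$ with $\chi(t)=0$ for $t\leq1$ and $\chi(t)=t-2$ for $t\geq3$. Then $\chi'\geq0$. Also $|\chi-t\chi'|\leq2$, since $\chi-t\chi'$ decreases from $0$ to $-2$.

\begin{theorem}\label{kahler}
Let $u\geq0$ be a continuous function on $X$, not identically zero. Suppose that on $U=\{u>0\}$ the local functions $\log(u\det h)$ are smooth and plurisubharmonic. Then $U=X$, and $u\omega$ is a K\"ahler metric.
\end{theorem}

\begin{proof}
Let $\xi=\eta+\p\log u$ on $U$. By \eqref{key},
\begin{equation}\label{ineq}
\sq\p\bp(u\omega)\geq\sq\,\xi\wedge\bar\xi\wedge u\omega\geq0\quad\text{on }U.
\end{equation}
If $U=X$, integrating \eqref{ineq} already gives $\xi=0$. To allow zeros, put $\chi_\eps(t)=\eps\chi(t/\eps)$ for $\eps>0$. The function $\chi_\eps(u)$ is smooth with compact support in $U$, and the chain rule gives
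\begin{align*}
\sq\p\bp\big(\chi_\eps(u)\omega\big)={}&\chi_\eps'(u)\,\sq\p\bp(u\omega)+\chi_\eps''(u)\,\sq\,\p u\wedge\bp u\wedge\omega\\
&+\big(\chi_\eps(u)-u\chi_\eps'(u)\big)\sq\p\bp\omega.
\end{align*}
The left side has integral zero by Stokes' theorem. The first two terms on the right are nonnegative, and the coefficient in the third is at most $2\eps$ in absolute value. Hence, by \eqref{ineq},
$$\int_{\{u\geq3\eps\}}\sq\,\xi\wedge\bar\xi\wedge u\omega\leq2\eps\int_X\left|\sq\p\bp\omega\right|.$$
Letting $\eps\to0$, we get $\xi=0$ on $U$.

Thus $d\log u=-(\eta+\bar\eta)$ is bounded on $U$, and $u$ cannot reach $0$ along a path of finite length starting in $U$. Therefore $U=X$, and $d(u\omega)=(\xi+\bar\xi)\wedge u\omega=0$.
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item If $\kappa(X)\geq0$, then $X$ is K\"ahler and $\kappa(X)=0$.
\item $X$ is not an Inoue surface.
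\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\sigma$ be a nonzero holomorphic section of $K_X^{\otimes m}$, $m\geq1$, written locally as $s\,(dz^1\wedge dz^2)^{\otimes m}$. The function $u=|s|^{2/m}/\det h$ is globally defined, and $\log(u\det h)=\frac2m\log|s|$ is pluriharmonic where $s\neq0$. By Theorem \ref{kahler}, $X$ is K\"ahler and $\sigma$ has no zeros. So evaluation at a point is injective on every $H^0(X,K_X^{\otimes m})$, and $\kappa(X)=0$.

(2) Otherwise $u=(\mathrm{Im}\,w)^{-k}/\det h$ is a function on $X$ by \eqref{inoue}. Since $-\log\mathrm{Im}\,w$ is plurisubharmonic, Theorem \ref{kahler} shows that $X$ is K\"ahler. This contradicts $b_1(X)=1$.
\end{proof}

\section{The proof of Theorem \ref{main}}

By Theorem \ref{flat}, $K_X\cdot C=0$ for every curve $C\subset X$. By adjunction, every smooth rational curve in $X$ has self-intersection $-2$. Hence $X$ is minimal, and it is neither $\mathbb P^2$ nor ruled.

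If $\kappa(X)\geq0$, then $X$ is K\"ahler with $\kappa(X)=0$ by Corollary \ref{cor}(1). By (S1), it is of one of the types (1)--(4).

If $\kappa(X)=-\infty$, then $X$ is of class $\mathrm{VII}_0$ by (S1). So $b_1=h^{0,1}=1$ and $h^{0,2}=h^0(K_X)=0$, and Noether's formula gives
$$b_2=c_2=12(1-h^{0,1}+h^{0,2})-c_1^2=0.$$
By (S2) and Corollary \ref{cor}(2), $X$ is a Hopf surface. \qed

\section{The construction of Levi-Civita Ricci-flat metrics on all Hopf surfaces}

This section contains the proof of Theorem \ref{hopf}. For a $(1,1)$-form on $W$, $\det$ denotes the determinant of its coefficient matrix in the coordinates $(z,w)$.

\begin{lemma}\label{descend}
Let $X=W/G$ be a Hopf surface such that each $\gamma\in G$ has constant Jacobian $J_\gamma$. Let $\omega_0$ be a K\"ahler form on $W$ with $\gamma^*\omega_0=|J_\gamma|^2\omega_0$ for all $\gamma\in G$. Then $\omega_0/\det\omega_0$ descends to a Levi-Civita Ricci-flat metric on $X$.
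\end{lemma}

\begin{proof}
From $\gamma^*\omega_0^2=|J_\gamma|^4\omega_0^2$ we get $(\det\omega_0)\circ\gamma=|J_\gamma|^2\det\omega_0$, so the metric is $G$-invariant. The torsion form of $\omega_0$ vanishes. Hence, by \eqref{ric} and \eqref{conf},
$$\LRic(\omega_0/\det\omega_0)=\Ric(\omega_0)+\sq\p\bp\log\det\omega_0=0.$$
\end{proof}

The potential $\Phi$ goes back to Gauduchon and Ornea \cite{GO}. The existence of forms $\omega_0$ as in Lemma \ref{descend} can also be read off from the description of the Lee classes of Hopf surfaces by Apostolov and Dloussky \cite[Proposition~5.1]{AD16}. We construct them directly.

\begin{proof}[Proof of Theorem \ref{hopf}(1)]
Put $t=\log\Phi$, $p=|z|^2\Phi^{-\alpha}$ and $q=|w|^2\Phi^{-\beta}$. On $\{zw\neq0\}$, let $\zeta=\beta\,dz/z-\alpha\,dw/w$. Applying $\p$ to $p+q=1$ gives $\Delta\,\p t=p\,dz/z+q\,dw/w$, and so
$$\p\log p=\frac{q\zeta}{\Delta},\qquad \p\log q=-\frac{p\zeta}{\Delta},\qquad \zeta\wedge\p t=\frac{dz\wedge dw}{zw}.$$
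Applying $\p\bp$ to $p+q=1$ now gives $\p\bp t=pq\,\Delta^{-3}\zeta\wedge\bar\zeta$. Hence the form
$$\Theta=\frac{\sq\p\bp\Phi}{\Phi}-\frac12\sq\p\bp t=\sq\,\p t\wedge\bp t+\frac12\sq\p\bp t$$
is semi-positive, with
$$\det\Theta=\frac{pq}{2\Delta^3|zw|^2}=\frac1{2\Delta^3\Phi^2}.$$
By continuity, on all of $W$ we have $\det\Theta=(2\Delta^3\Phi^2)^{-1}$ and $\sq\p\bp\Phi\geq\Phi\Theta>0$. So $\omega_0=\frac14\sq\p\bp\Phi^2=\Phi^2\Theta$ is a K\"ahler form. Since $\Phi(az,bw)=|ab|\,\Phi(z,w)$, Lemma \ref{descend} applies. It gives the metric $2\Delta^3\Theta$, which is twice \eqref{explicit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hopf}(2)]
Let $X=W/G$. By Kodaira \cite[Theorem~30]{Ko}, in suitable coordinates $G$ has a subgroup of finite index generated by
$$g(z,w)=(az+\lambda w^m,bw),\qquad |a|\geq|b|>1,\quad m\geq1,\quad\lambda(a-b^m)=0.$$
Positive powers of $g$ have the same form, so we may assume that $\langle g\rangle$ is normal. By Hartogs' theorem, each $\gamma\in G$ extends to an automorphism of $\C^2$ fixing $0$. We have $\gamma g\gamma^{-1}=g^{\pm1}$, and the Jacobians at $0$ force the sign $+$. Hence $J_\gamma\circ g=J_\gamma$. As $g^{-n}(x)\to0$ for every $x$, the function $J_\gamma$ is constant.

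Let $c=|ab|$, and define
\begin{equation}\label{series}
\Psi=\sum_{n\in\Z}c^{-2n}\,\chi(\Phi\circ g^n).
\end{equation}
To see that this converges, write $\Phi\circ g^n=c^n\,\Phi\circ v_n$, where $v_n(z,w)=(z+n\lambda w^m/a,\,w)$. Fix a compact set $K\subset W$. On $K$, the map $v_n$ and its derivatives are $O(1+|n|)$. So is $1/|v_n|$, because $|v_n(x)|\leq1$ implies $|x|=|v_{-n}(v_n(x))|\leq C(1+|n|)|v_n(x)|$. The homogeneity $\Phi(r^{\alpha}z,r^{\beta}w)=r^2\Phi(z,w)$ bounds $\Phi^{\pm1}$ and each derivative of $\Phi$ by a power of $|x|+|x|^{-1}$. Therefore $(\Phi\circ v_n)^{\pm1}$ and each derivative of $\Phi\circ v_n$ grow at most polynomially in $|n|$ on $K$.

It follows that, on $K$, the terms of \eqref{series} vanish for $n\ll0$ and equal $c^{-n}\Phi\circ v_n-2c^{-2n}$ for $n\gg0$, and that the series converges with all derivatives. Since $\Phi$ is strictly plurisubharmonic, every term is plurisubharmonic, and those with $n\gg0$ are strictly so on $K$. Thus $\sq\p\bp\Psi>0$ on $W$. Shifting $n$ gives $\Psi\circ g=c^2\Psi=|J_g|^2\Psi$.

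Consequently, the finite sum
$$\omega_0=\sum_{\gamma\in\langle g\rangle\backslash G}|J_\gamma|^{-2}\,\gamma^*\big(\sq\p\bp\Psi\big)$$
is independent of the coset representatives. It is a K\"ahler form with $\gamma^*\omega_0=|J_\gamma|^2\omega_0$ for all $\gamma\in G$, and Lemma \ref{descend} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD08} Apostolov, V.; Dloussky, G. Bihermitian metrics on Hopf surfaces. Math. Res. Lett. \textbf{15} (2008), 827--839.

\bibitem{AD16} Apostolov, V.; Dloussky, G. Locally conformally symplectic structures on compact non-K\"ahler complex surfaces. arXiv:1501.02687.

\bibitem{BHPV} Barth, W.; Hulek, K.; Peters, C.; Van de Ven, A. \emph{Compact complex surfaces}. Second edition. Springer-Verlag, Berlin, 2004.

\bibitem{Bo} Bogomolov, F. Classification of surfaces of class $\mathrm{VII}_0$ with $b_2=0$. Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976), 273--288.

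\bibitem{BS} Broder, K.; Stanfield, J. On the Gauduchon curvature of Hermitian manifolds. arXiv:2211.05973.

\bibitem{Co} Correa, E. M. Levi-Civita Ricci-flat metrics on non-K\"ahler Calabi-Yau manifolds. arXiv:2204.04824.

\bibitem{FG} Fino, A.; Grantcharov, G. On some properties of the manifolds with skew-symmetric torsion and holonomy $SU(n)$ and $Sp(n)$. arXiv:math/0302358.

\bibitem{Ga} Gauduchon, P. Le th\'eor\`eme de l'excentricit\'e nulle. C. R. Acad. Sci. Paris S\'er. A \textbf{285} (1977), 387--390.

\bibitem{GO} Gauduchon, P.; Ornea, L. Locally conformally K\"ahler metrics on Hopf surfaces. Ann. Inst. Fourier \textbf{48} (1998), 1107--1127.

\bibitem{HLY} He, J.; Liu, K.-F.; Yang, X.-K. Levi-Civita Ricci-flat metrics on compact complex manifolds. arXiv:1806.07206.

\bibitem{In} Inoue, M. On surfaces of class $\mathrm{VII}_0$. Invent. Math. \textbf{24} (1974), 269--310.

\bibitem{Ko} Kodaira, K. On the structure of compact complex analytic surfaces, II. Amer. J. Math. \textbf{88} (1966), 682--721.

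\bibitem{LYZ} Li, J.; Yau, S.-T.; Zheng, F. On projectively flat Hermitian manifolds. Comm. Anal. Geom. \textbf{2} (1994), 103--109.

\bibitem{LY14} Liu, K.-F.; Yang, X.-K. Ricci curvatures on Hermitian manifolds. Trans. Amer. Math. Soc. \textbf{369} (2017), 5157--5196.

\bibitem{LY17} Liu, K.-F.; Yang, X.-K. Minimal complex surfaces with Levi-Civita Ricci-flat metrics. arXiv:1706.01219.

\bibitem{STW} Sz\'ekelyhidi, G.; Tosatti, V.; Weinkove, B. Gauduchon metrics with prescribed volume form. Acta Math. \textbf{219} (2017), 181--211.

\bibitem{Te94} Teleman, A. Projectively flat surfaces and Bogomolov's theorem on class $\mathrm{VII}_0$ surfaces. Internat. J. Math. \textbf{5} (1994), 253--264.

\bibitem{Te06} Teleman, A. The pseudo-effective cone of a non-K\"ahlerian surface and applications. Math. Ann. \textbf{335} (2006), 965--989.

\bibitem{Yang17} Yang, X.-K. Scalar curvature on compact complex manifolds. arXiv:1705.02672.

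\bibitem{Yau} Yau, S.-T. On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I. Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\bibitem{Ye} Ye, Y. Bismut Einstein metrics on compact complex manifolds. arXiv:2212.04060.

\end{thebibliography}

\end{document}
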